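\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\TGr}{\mathcal{T}\!\Gr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Faithful tropicalization by compactness]{Faithful tropicalization
  of the Grassmannian of planes by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

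\begin{document}

\begin{abstract}
  We give a short elementary proof of the theorem of Cueto, H\"abich
  and Werner that the tropicalization map of the projective
  Grassmannian of planes has a continuous section. We write each
  column of a $2\times n$ matrix as a linear combination of two
  earlier columns. The Gauss seminorms of radii at most one in the
  coefficients sweep out a compact subset of the analytic
  Grassmannian. Cramer's rule and the ultrametric inequality show that
  this set meets each fiber of the tropicalization map exactly once.
  Continuity of the section, boundary included, then follows from
  compactness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the position of the tropical Grassmannian of planes
inside the corresponding Berkovich space. A tropical variety is a
continuous image of an analytic space, and Payne proved that the
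analytification of a quasi-projective variety is the inverse limit of
these images~\cite{Payne}. One may ask when a single tropicalization
can be lifted back to the analytic space, that is, when the
tropicalization map has a continuous section. Baker, Payne and Rabinoff
studied this question for curves~\cite{BPR}. Cueto, H\"abich and Werner
answered it for the Grassmannian $\Gr(2,n)$ in its Pl\"ucker
embedding~\cite{CHW}.

Much of the difficulty lies at the boundary, where some Pl\"ucker
coordinates vanish. The proof in~\cite{CHW} starts from Speyer and
Sturmfels' description of the tropical Grassmannian by phylogenetic
trees~\cite{SS}. It builds coordinates adapted to each tree and each
set of vanishing minors, and then compares these coordinates along
sequences that converge to a smaller stratum. Draisma and Postinghel
found a second, more geometric proof~\cite[Theorem~5.1]{DP}. They
construct sections for linear spaces, lift tropical torus actions to a
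retract of the analytic space, and sweep out the Grassmannian by torus
translates of a linear space. The boundary again needs an argument of
its own.

For subvarieties of tori, Gubler, Rabinoff and Werner obtained a
continuous section over the locus of tropical multiplicity
one~\cite[Theorem~10.6]{GRW1}. They later showed that such sections can
be discontinuous across torus orbits, and gave criteria that exclude
this~\cite[Section~8]{GRW2}. To verify the criteria for $\Gr(2,n)$ they
use the combinatorics of~\cite{CHW}. Manon and Yang proved a version of
the theorem for the affine cone over trivially valued $\mathbb{C}$, at
points with finite coordinates, by means of representations of
$\mathrm{SL}_2$~\cite{MY}.

Our purpose is to prove the full statement of~\cite[Theorem~1.1]{CHW}
directly from the definitions. We write $\TGr(2,n)$ for the image of
$\Gr(2,n)^{\an}$ in tropical projective space, so points with infinite
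coordinates are included.

\begin{thm}[Cueto--H\"abich--Werner]\label{thm:main}
  Let $K$ be a complete non-Archimedean field, possibly trivially
  valued, and let $n\geq 2$. The map
  $\trop\colon\Gr(2,n)^{\an}\to\TGr(2,n)$ admits a continuous section
  $\sigma$, which is a homeomorphism onto a closed subset of
  $\Gr(2,n)^{\an}$.
\end{thm}

We construct the image $\Sigma$ of $\sigma$ first. It is defined as a
finite union of continuous images of the cube $[0,1]^{2(n-2)}$, so it
is compact. Proposition~\ref{pr:existence} shows that $\Sigma$ meets
every fiber of $\trop$. Proposition~\ref{pr:maximal} shows that each
point of $\Sigma$ is the largest seminorm in its fiber. Thus
$\trop|_\Sigma$ is a continuous bijection from a compact space to a
Hausdorff space, and $\sigma$ is its inverse. Both propositions are
statements of linear algebra in dimension two. We need no description
of $\TGr(2,n)$ by trees or polyhedra, no theory of tropical linear
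spaces, no stratification, and no analysis of limits.

Several ingredients have precedents. The characterization of the
section by maximality is due to~\cite[Lemma~4.17]{CHW} and is also used
in~\cite{DP}; it shows that our section coincides with that
of~\cite{CHW}. The coordinates in~\cite[Section~4.2]{CHW} are also
built by adding one index at a time. The choice of a nearest column in
Proposition~\ref{pr:existence} is akin to the greedy choice of a matroid
basis in~\cite[Remark~2.2]{DP}, and to the reconstruction of a tree by
successive insertion of leaves~\cite{WSSB}. The simplification comes
from using the coefficients in Cramer's rule as parameters. All
Pl\"ucker coordinates are polynomials in them, and they are bounded by
one once the columns are sorted by size. The boundary is therefore
reached within a compact set of parameters.

Sections~\ref{sec:prelim} and~\ref{sec:grass} fix notation for analytic
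spaces and for the Grassmannian. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:section}.

\section{Analytic and tropical varieties}\label{sec:prelim}

We fix a field $K$ as in Theorem~\ref{thm:main}, with absolute value
$|\cdot|$. A \emph{valued extension} is a field $L\supset K$ with a
non-Archimedean absolute value extending that of $K$. We do not require
$L$ to be complete.

\subsection{Analytic spaces}

For a finitely generated $K$-algebra $B$, the points of
$(\Spec B)^{\an}$ are the multiplicative non-Archimedean seminorms
$\gamma\colon B\to\RR_{\geq0}$ extending $|\cdot|$, and the topology is
that of pointwise convergence. Every $\gamma$ has the form
$f\mapsto|f(w)|$ for a point $w$ of $\Spec B$ over a valued extension,
namely the fraction field of $B/\ker\gamma$. The analytification
$X^{\an}$ of a $K$-scheme of finite type is glued from those of its
affine open subsets. It is Hausdorff when $X$ is
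separated~\cite[Theorems~3.4.8 and~3.5.3]{Ber}.

Each $r\in\RR_{\geq0}^N$ determines a \emph{Gauss seminorm} on
$K[y_1,\dots,y_N]$,
\[
  \delta(r)\Big(\sum_\alpha c_\alpha y^\alpha\Big)
  =\max_\alpha|c_\alpha|\,r^\alpha,\qquad\text{where }0^0=1.
\]
It is multiplicative by Gauss's lemma, and its value on a fixed
polynomial is continuous in $r$. For a polynomial $F$ and a point
$z\in L^N$ over a valued extension, the ultrametric inequality gives
\begin{equation}\label{eq:gauss}
  |F(z)|\leq\delta(r)(F)\qquad\text{if }|z_m|\leq r_m\text{ for all }m.
\end{equation}

\subsection{Tropical projective space}

Put $\overline{\RR}=\RR\cup\{-\infty\}$, topologized so that
$\exp\colon\overline{\RR}\to\RR_{\geq0}$ is a homeomorphism. Tropical
projective space is the topological quotient
\[
  \TP^N=\big(\overline{\RR}^{N+1}\smallsetminus
  \{(-\infty,\dots,-\infty)\}\big)\big/\,\RR\cdot(1,\dots,1).
\]
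It is Hausdorff, because the continuous functions
$x\mapsto\exp(x_m-\max_lx_l)$ separate its points. If $y_0,\dots,y_N$
are homogeneous coordinates on $\PP^N_K$, the continuous map
$\trop\colon(\PP^N_K)^{\an}\to\TP^N$ sends a point $\gamma$ of the chart
$\{y_l\neq0\}$ to the class of $(\log\gamma(y_m/y_l))_m$.

\section{The Grassmannian and the fibers of tropicalization}
\label{sec:grass}

We represent points of $\Gr(2,n)$ by $2\times n$ matrices
$w=(w_1,\dots,w_n)$ of rank two, up to row operations. Write $[v,v']$
for the determinant of two column vectors. The Pl\"ucker coordinates
$p_{kl}=[w_k,w_l]$, for $k<l$, embed $\Gr(2,n)$ in
$\PP_K^{\binom n2-1}$. From now on, $\trop$ denotes the restriction of
the tropicalization map to $\Gr(2,n)^{\an}$, and
$\TGr(2,n)\subset\TP^{\binom n2-1}$ is its image.

Let $U_{ij}\subset\Gr(2,n)$ be the affine open set where $p_{ij}\neq0$.
Its coordinate ring $R(ij)$ consists of the fractions $F/p_{ij}^m$,
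where $F$ is a form of degree $m$ in the Pl\"ucker coordinates. If
$x\in\TGr(2,n)$ and $x_{ij}\neq-\infty$, the whole fiber
$\trop^{-1}(x)$ lies in $U_{ij}^{\an}$.

We identify $U_{12}$ with the affine space of matrices whose first two
columns are the standard basis vectors $e_1,e_2$. Thus each
$\gamma\in U_{12}^{\an}$ is \emph{represented} by such a matrix $w$ over
a valued extension $L$, in the sense that $\gamma(f)=|f(w)|$ for all
$f\in R(12)$. The numbers $\gamma(p_{kl}/p_{12})=|[w_k,w_l]|$ determine
$\trop(\gamma)$ and are determined by it. The maximum norm on $L^2$
satisfies
\begin{equation}\label{eq:norm}
  \|v\|=\max\{|[v,e_1]|,\,|[v,e_2]|\}
  \qquad\text{and}\qquad
  |[v,v']|\leq\|v\|\,\|v'\|.
\end{equation}

\begin{definition}
  A point $\xi\in\trop^{-1}(x)$ is \emph{maximal} if, for some pair
  $ij$ with $x_{ij}\neq-\infty$, we have $\gamma(f)\leq\xi(f)$ for all
  $\gamma\in\trop^{-1}(x)$ and all $f\in R(ij)$.
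\end{definition}

\begin{lemma}\label{lm:unique}
  A fiber of $\trop$ contains at most one maximal point.
\end{lemma}

\begin{proof}
  If $x_{ij}$ and $x_{kl}$ are finite, every $\gamma\in\trop^{-1}(x)$
  satisfies
  $\gamma(F/p_{kl}^m)=e^{m(x_{ij}-x_{kl})}\gamma(F/p_{ij}^m)$ for all
  forms $F$ of degree $m$. The factor is independent of $\gamma$, so
  maximality does not depend on the pair $ij$. Two maximal points of
  the fiber therefore agree on $R(ij)$.
\end{proof}

The symmetric group $S_n$ acts on $\Gr(2,n)^{\an}$ by homeomorphisms,
through permutations of the columns. It permutes the Pl\"ucker
coordinates up to sign. Hence it takes fibers onto fibers, and maximal
points to maximal points.

\section{A continuous section from a compact family of seminorms}
\label{sec:section}

In this section we define the set $\Sigma$ and prove that it meets each
fiber of $\trop$ exactly once.

\subsection{The construction}

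A \emph{pattern} $\tau$ assigns to each $k=3,\dots,n$ an ordered pair
$(i_k,j_k)$ of distinct indices in $\{1,\dots,k-1\}$. It defines a
matrix $V=(V_1,\dots,V_n)$ over the polynomial ring
$K[s_3,\dots,s_n,t_3,\dots,t_n]$ by
\begin{equation}\label{eq:V}
  V_1=e_1,\qquad V_2=e_2,\qquad
  V_k=s_kV_{i_k}+t_kV_{j_k}\quad(3\leq k\leq n).
\end{equation}
For $(a,b)\in[0,1]^{2(n-2)}$, let $\delta(a,b)$ be the Gauss seminorm
with radius $a_k$ on $s_k$ and radius $b_k$ on $t_k$. We obtain a
continuous map
\[
  \xi_\tau\colon[0,1]^{2(n-2)}\longrightarrow U_{12}^{\an},\qquad
  \xi_\tau(a,b)(f)=\delta(a,b)\big(f(V)\big)\quad\text{for }f\in R(12).
\]

\begin{definition}
  We let $\Sigma\subset\Gr(2,n)^{\an}$ be the union of the images of
  all the maps $\xi_\tau$ and of their translates under $S_n$.
\end{definition}

There are finitely many patterns and permutations, so $\Sigma$ is
compact.

The tropicalization of $\xi_\tau(a,b)$ is given by the numbers
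$d_{kl}=\delta(a,b)([V_k,V_l])$. For $k\geq3$ and $l<k$ we have
$[V_k,V_l]=s_k[V_{i_k},V_l]+t_k[V_{j_k},V_l]$. The two determinants on
the right involve neither $s_k$ nor $t_k$, so the two summands have no
monomial in common. Therefore
\begin{equation}\label{eq:rec}
  d_{kl}=\max\{a_k\,d_{i_kl},\;b_k\,d_{j_kl}\}
  \qquad\text{for }k\geq3\text{ and }l<k.
\end{equation}
Together with $d_{12}=1$, $d_{kk}=0$ and $d_{kl}=d_{lk}$, this
recursion determines all the $d_{kl}$.

\subsection{Existence}

To find a point of $\Sigma$ in a given fiber, we sort the columns by
size and attach each one to the earlier column that is closest to it in
direction.

\begin{prop}\label{pr:existence}
  For every $\gamma\in\Gr(2,n)^{\an}$ there is a point $\xi\in\Sigma$
  with $\trop(\xi)=\trop(\gamma)$.
\end{prop}

\begin{proof}
  Since $\Sigma$ is stable under $S_n$, we may assume that $x_{12}$ is
  a largest coordinate of $x=\trop(\gamma)$. Then
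  $\gamma\in U_{12}^{\an}$, and a matrix $w$ representing $\gamma$ has
  $\|w_k\|\leq1$ for all $k$ by~\eqref{eq:norm}. After permuting the
  columns $3,\dots,n$, we may also assume that
  \[
    1=\|w_1\|=\|w_2\|\geq\|w_3\|\geq\dots\geq\|w_n\|.
  \]

  Fix $k\geq3$. Among the indices $i<k$ with $w_i\neq0$, choose one
  that minimizes $|[w_k,w_i]|/\|w_i\|$. By~\eqref{eq:norm} there is
  $j\in\{1,2\}$ with $|[w_i,w_j]|=\|w_i\|\neq0$. Cramer's rule gives
  $w_k=\lambda w_i+\mu w_j$, where
  \[
    |\lambda|=\frac{|[w_k,w_j]|}{\|w_i\|}
      \leq\frac{\|w_k\|}{\|w_i\|}\leq1
    \qquad\text{and}\qquad
    |\mu|=\frac{|[w_k,w_i]|}{\|w_i\|}\leq\|w_k\|\leq1.
  \]
  Set $(i_k,j_k)=(i,j)$ and $(a_k,b_k)=(|\lambda|,|\mu|)$. For every
  $l<k$ we have
  \[
    |\mu[w_j,w_l]|\leq|\mu|\,\|w_l\|\leq|[w_k,w_l]|.
  \]
  The second inequality is trivial if $w_l=0$, and otherwise it holds
  by the choice of $i$. So in the identity
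  $[w_k,w_l]=\lambda[w_i,w_l]+\mu[w_j,w_l]$, the second summand is no
  larger in absolute value than the sum. By the ultrametric inequality,
  the same is true of the first summand, and
  \[
    |[w_k,w_l]|=\max\{a_k\,|[w_i,w_l]|,\;b_k\,|[w_j,w_l]|\}.
  \]

  Doing this for all $k$ produces a pattern $\tau$ and a point
  $(a,b)\in[0,1]^{2(n-2)}$ such that the numbers $|[w_k,w_l]|$
  satisfy~\eqref{eq:rec}. Hence they equal the $d_{kl}$, and we take
  $\xi=\xi_\tau(a,b)$.
\end{proof}

\subsection{Maximality and continuity}

The next result applies to every pattern and to the whole closed cube,
including the faces on which some radii vanish.

\begin{prop}\label{pr:maximal}
  Every point of $\Sigma$ is maximal.
\end{prop}

\begin{proof}
  By symmetry under $S_n$, it suffices to consider $\xi=\xi_\tau(a,b)$.
  Let $\gamma$ lie in the same fiber. Then $\gamma\in U_{12}^{\an}$ is
  represented by a matrix $w$ over a valued extension $L$, and
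  $|[w_k,w_l]|=d_{kl}$ for all $k,l$. We claim that for each $k\geq3$
  there are $\lambda_k,\mu_k\in L$ with
  \begin{equation}\label{eq:claim}
    w_k=\lambda_kw_{i_k}+\mu_kw_{j_k},\qquad
    |\lambda_k|\leq a_k,\qquad|\mu_k|\leq b_k.
  \end{equation}

  Write $i=i_k$ and $j=j_k$. The claim is clear if $w_k=0$, so assume
  $w_k\neq0$. Taking $l=j$ and $l=i$ in~\eqref{eq:rec} gives
  \[
    d_{kj}=a_kd_{ij}\qquad\text{and}\qquad d_{ki}=b_kd_{ij}.
  \]
  If $d_{ij}\neq0$, then~\eqref{eq:claim} follows from Cramer's rule.
  If $d_{ij}=0$, then $d_{ki}=d_{kj}=0$, so $w_i$ and $w_j$ are
  multiples of $w_k$. Taking $l=1,2$ in~\eqref{eq:rec} and
  using~\eqref{eq:norm}, we get
  \[
    \|w_k\|=\max\{a_k\|w_i\|,\;b_k\|w_j\|\}.
  \]
  If the first term attains the maximum, then $w_i\neq0$ and
  $w_k=\lambda_kw_i$ with $|\lambda_k|=a_k$, and we take $\mu_k=0$. The
  other case is symmetric. This proves the claim.

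  Comparing~\eqref{eq:claim} with~\eqref{eq:V}, we see by induction on
  the columns that $w$ is the value of $V$ at $(s,t)=(\lambda,\mu)$.
  For every $f\in R(12)$, inequality~\eqref{eq:gauss} now yields
  \[
    \gamma(f)=\big|f\big(V(\lambda,\mu)\big)\big|
    \leq\delta(a,b)\big(f(V)\big)=\xi(f).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The continuous map $\trop|_\Sigma\colon\Sigma\to\TGr(2,n)$ is
  surjective by Proposition~\ref{pr:existence}. It is injective by
  Proposition~\ref{pr:maximal} and Lemma~\ref{lm:unique}. Its source is
  compact and its target is Hausdorff, so it is a homeomorphism. Its
  inverse $\sigma$ is the required section. The image $\Sigma$ of
  $\sigma$ is closed, being a compact subset of the Hausdorff space
  $\Gr(2,n)^{\an}$.
\end{proof}

We finish with an illustration of how the cubes reach the boundary.

\begin{example}
  Let $n=4$, and take the pattern with $V_3=s_3e_1+t_3e_2$ and
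  $V_4=s_4V_3+t_4e_2$. The minors of $V$ are
  \[
    p_{12}=1,\quad p_{13}=t_3,\quad p_{23}=-s_3,\quad
    p_{14}=s_4t_3+t_4,\quad p_{24}=-s_3s_4,\quad p_{34}=s_3t_4.
  \]
  If $a_3=b_3=a_4=1$, then $d_{34}=b_4$ and the other five minors have
  seminorm one. In the language of~\cite{SS}, the values $0<b_4<1$ give
  the quartet tree $(12|34)$, and $b_4=1$ gives the star tree. The
  value $b_4=0$ gives a point on the boundary divisor $\{p_{34}=0\}$.

  On the face $a_3=0$ we have $d_{23}=d_{24}=d_{34}=0$, which is the
  degenerate case in the proof of Proposition~\ref{pr:maximal}. Here
  the tropicalization records only $d_{13}=b_3$ and
  $d_{14}=\max\{a_4b_3,b_4\}$, so in general it does not determine the
  radii. By maximality, it still determines the point $\xi_\tau(a,b)$.
\end{example}

\end{document}
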